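\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Qbar}{\bar{\Q}}
\newcommand{\kk}{\mathbf k}
\newcommand{\bx}{\mathbf x}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Pisot's $d$-th root problem for constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Zannier, conjectured by Pisot, a linear recurrence sequence whose terms are $d$-th powers in a number field is the $d$-th power of a linear recurrence sequence. Dimitrov asked for an analogue for the coefficients of G-functions. We prove the $d$-th root statement, unconditionally, for all finite sums of constant term sequences $\ct(gf^n)$, where $f$ and $g$ are arbitrary Laurent polynomials with algebraic coefficients. We also show that constant term sequences satisfy a congruence modulo $p^2$ of the kind found by Gessel for the Ap\'ery numbers. The proofs combine weights in $p$-adic cohomology, difference Galois theory, and estimates for Weil heights.
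\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, $\N=\{1,2,\ldots\}$ and $d\geq2$ is an integer. A sequence of algebraic numbers is \emph{P-recursive} if it satisfies a non-trivial linear recurrence with coefficients in $\Qbar[n]$. If, in addition, the conjugates and the common denominator of its first $n$ terms grow at most exponentially, we call it a \emph{G-sequence}. These are the coefficient sequences of Siegel's G-functions. Several problems of Pisot ask whether an algebraic operation that can be performed on each term of a sequence can be performed on the sequence as a whole. For roots and recurrences with constant coefficients, the answer is the following \cite{Zan00}.

\begin{theorem}[Zannier 2000]\label{thm:Zannier}
Let $(a_n)$ be an exponential polynomial such that $a_n$ is a $d$-th power in a fixed number field for all large $n$. Then $a_n=b_n^d$ for an exponential polynomial $(b_n)$ over $\Qbar$.
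\end{theorem}

Ferretti and Zannier \cite{FZ07} extended this to monic equations, and Guo, Sun and Wang \cite{GSW} proved an analogue over function fields. These results also concern constant coefficients. In 2013, Dimitrov \cite[\S1.8]{Dim13} asked about G-sequences $(a_n)$: if an equation $P(a_n,y)=0$ is solvable in a fixed number field for every $n$, can the solutions be chosen to form a G-sequence? The counterpart of Pisot's problem is the case $P(x,y)=y^d-x$.

We settle this case for constant terms. Let $\bx=(x_1,\ldots,x_m)$, where $m\in\N$ is arbitrary, and write $\ct(G)$ for the constant term of a Laurent polynomial $G$. Let $\cC$ be the set of all sequences
\begin{equation}\label{eq:C}
a_n=\ct(g_1f_1^n)+\cdots+\ct(g_sf_s^n),\qquad f_i,g_i\in\Qbar[\bx^{\pm1}].
\end{equation}
It is a ring under termwise operations, and it consists of G-sequences by \cite{Lip88}. It contains all exponential polynomials, the Catalan and Motzkin numbers, the values of the Legendre polynomials at an algebraic point, and the Ap\'ery numbers together with all the known sporadic Ap\'ery-like sequences; see \cite{BSY23,Gor23}. Our first main result is:

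\begin{theorem}\label{thm:root}
Let $(a_n)\in\cC$ and let $K$ be a number field. If $a_n$ is a $d$-th power in $K$ for all large $n$, then there is a G-sequence $(b_n)$ such that $a_n=b_n^d$ for every $n$.
\end{theorem}

There is no dominant root assumption and no non-degeneracy assumption on the $f_i$. We do not settle Dimitrov's question for arbitrary G-sequences or for general $P$. Questions of this type can be related to the Bombieri--Lang conjecture, as Vojta \cite{Voj00} did for B\"uchi's problem, and a proof of that conjecture has just been announced \cite{OAI26}. Nothing below depends on it.

Zannier's proof uses the fact that, modulo suitable primes, an exponential polynomial runs through its values at many torsion points of a torus. Polynomial recurrences offer no such supply of points, and we work modulo higher powers of primes instead. For the Ap\'ery numbers $A_n$, Gessel \cite{Ges82} found a sequence $A'_k$ with
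$$A_{pl+k}\equiv A_l(A_k+plA'_k)\pmod{p^2}\qquad(0\leq k<p).$$
Straub \cite{Str23} proved the same for the sporadic sequences. He observed that such congruences are rare, and asked for general results based on constant term representations. Our second main result shows that a derivative $a'$ always exists, provided that several values of $l$ are combined.

\begin{theorem}\label{thm:derivative}
Let $f,g\in\Qbar[\bx^{\pm1}]$, $a_n=\ct(gf^n)$ and $A_n=\ct(f^n)$. Assume that $A_n\neq0$ for some $n\in\N$. Then there exist a number field $K$, a finite set $\cL\subset\N$, elements $c_l\in K$ with $\sum_{l\in\cL}lc_lA_l=1$, a G-sequence $(a'_n)$ in $K$, and $C>0$ with the following properties.
\begin{itemize}
\item[(a)] For every $k\geq0$ and every prime $p>C(k+1)$,
$$\sum_{l\in\cL}c_l^p\,(a_{pl+k}-A_{pl}a_k)\equiv pa'_k\pmod{p^2}.$$
\item[(b)] Let $H\in\Qbar[n][X_0,\ldots,X_s]$ be homogeneous in the $X_i$. If $H$ vanishes at $(n,a_n,\ldots,a_{n+s})$ for all large $n$, then so does
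$$\frac{\partial H}{\partial n}+\sum_{i=0}^sa'_{n+i}\frac{\partial H}{\partial X_i}.$$
\end{itemize}
\end{theorem}

The point is that $a'$ does not depend on $p$. In the simplest case, if all the $a_n$ are squares, then a large prime dividing $a_k$ must divide $a'_k$. We show that this makes $\gcd(a_k,a'_k)$ too large. The same contrast between a derivative and a gcd estimate is used over function fields in \cite{GSW}, where a true derivative is available.

Section~\ref{sec:prelim} collects facts about difference rings and proves a lemma on sequences of small height. Theorem~\ref{thm:derivative} is proved in Section~\ref{sec:derivative} and Theorem~\ref{thm:root} in Section~\ref{sec:root}.

\section{Difference rings and heights}\label{sec:prelim}

Absolute values on number fields are normalized as in \cite[Chapter~1]{BG06}. Thus the product formula holds, and the height of a projective point $\mathbf u$ is $h(\mathbf u)=\sum_v\log|\mathbf u|_v$, where $|\mathbf u|_v=\max_i|u_i|_v$. For $u\neq0$ we put $\mu_v(u)=\log^+|1/u|_v$, so that $\sum_v\mu_v(u)=h(u)$. ``Almost all'' means all but finitely many.

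Let $\cS$ be the ring of $\Qbar$-valued sequences, two sequences being identified if they eventually agree. It carries the shift $\sigma$ and contains the field $\kk=\Qbar(n)$. The non-zero terms of a non-zero P-recursive element of $\cS$ occur with bounded gaps. For a finite set $\Sigma$ of P-recursive sequences, let $R(\Sigma)\subset\cS$ be the $\kk$-algebra generated by all solutions of their minimal recurrences, the shifts of these solutions, and the inverses of the Casoratians.

\begin{proposition}\label{prop:PV}
The ring $R=R(\Sigma)$ is a Picard--Vessiot ring over $\kk$, and:
\begin{itemize}
\item[(a)] Its only $\sigma$-stable ideals are $0$ and $R$. It is generated by a finite-dimensional $\sigma$-stable $\kk$-subspace. If $y\in R$ then $R(\{y\})\subset R$.
\item[(b)] There is $q\in\N$ such that, for each $i$, the sequences $(y_{qn+i})_n$ with $y\in R$ form a Picard--Vessiot ring which is a domain.
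\item[(c)] $R$ is a domain if and only if its Galois group is connected. In that case $R$ is regular, its class group is finite, $R^*/\kk^*$ is finitely generated, and its fraction field is purely transcendental over $\Qbar$, with $\Qbar$ as field of $\sigma$-invariants.
\end{itemize}
\end{proposition}

\begin{proof}
See \cite[Chapter~1 and Proposition~4.1]{vdPS97}. If the Galois group $G$ is connected, then $R\cong\kk\otimes\Qbar[G]$. The variety $G$ is rational, has finite Picard group, and its units are constant multiples of characters; see \cite{KSS89}.
\end{proof}

When $R$ is a domain, we use two consequences without comment. An element of $R$ that vanishes along an arithmetic progression is zero, since a product of its shifts is zero. If $\pi\neq0$ is a prime ideal, the ideals $\sigma^j\pi$ are distinct, since otherwise their intersection would contradict (a).

\begin{lemma}\label{lem:G}
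If $\Sigma$ consists of G-sequences, then every $y\in R(\Sigma)$ is a G-sequence times a unit of $R(\Sigma)$, and $h(y_n)=O(n)$.
\end{lemma}

\begin{proof}
We use the theory of G-operators, summarized in \cite[\S3]{And00}. For $c\in\Sigma$, the minimal differential operator $L$ of $\sum c_nt^n$ is a G-operator by the Chudnovskys' theorem. If $u$ solves the minimal recurrence of $c$, then $L(\sum u_nt^n)$ is a polynomial. So $\sum u_nt^n$ is killed by a G-operator $(d/dt)^sL$, and $u$ is a G-sequence. Since G-sequences form a ring, $y$ is a quotient of two G-sequences, the denominator being a polynomial in $n$ times a product of Casoratians.
\end{proof}

The next lemma is proved by Schneider's method.

\begin{lemma}\label{lem:gap}
Let $(c_n)$ be a G-sequence whose minimal recurrence has order $r\geq2$, and put $\mathbf c_n=(c_n,\ldots,c_{n+r-1})$. Suppose that the projective height $h(\mathbf c_n)$ is $o(n)$. Then there are $q\in\N$ and a non-zero $P\in\Qbar[z][X,Y]$, homogeneous in $X,Y$, such that $P(n,c_{qn},c_{qn+1})=0$ for all large $n$.
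\end{lemma}

\begin{proof}
Fix a complex embedding. The G-function $y(t)=\sum c_nt^n$ satisfies a Fuchsian equation with rational exponents, and it is not a polynomial. Hence its radius of convergence $1/\rho$ is finite. Singularity analysis \cite[\S6]{FR14} gives
$$c_n=\rho^nn^\alpha(\log n)^\beta\Big(\sum_i\kappa_i\zeta_i^n+o(1)\Big),$$
where the sum is non-empty, $\kappa_i\neq0$, and the $\zeta_i$ are distinct and of modulus $1$. By a Vandermonde determinant and the recurrence,
\begin{equation}\label{eq:lower}
\Vert\mathbf c_n\Vert\geq\rho^nn^{-O(1)}.
\end{equation}

Fix a large integer $T$, and put $\epsilon=T^{-2}$ and $\eta=(\log T)/T$. Constants implied in $O(\eta n)$ and $O(\eta N)$ will not depend on $T$. Let $\vartheta$ run through the arguments of the finite non-zero singularities of the equation. Choose $q$ so that each $q\vartheta$ is within $\epsilon$ of $2\pi\Z$. Let $\Gamma$ be the suitably oriented boundary of the union of the regions
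$$|\rho t|\geq\exp(-\epsilon/q),\qquad|\arg t-\vartheta|\leq\epsilon/q.$$
On $\Gamma$ we have $|\arg(\rho t)^q|\leq2\epsilon$. Using this argument, define
$$W_j(z)=\frac1{2\pi i}\int_\Gamma y(t)\,t^{-j-1}\big((\rho t)^q\big)^{-z}\,dt\qquad(j=0,1).$$
As $y$ has polynomial growth outside these regions, $W_j$ is holomorphic and $O(\exp(3\epsilon|z|))$ on a half-plane $\operatorname{Re}z\geq z_0>0$. Cauchy's formula gives $W_j(n)=\rho^{-qn}c_{qn+j}$ for large $n$.

Let $N$ be large and $I=\lceil2N/T\rceil$. We look for
$$P=\sum_{i<I}\sum_{j\leq T}\gamma_{ij}\binom zi X^jY^{T-j}$$
vanishing at $(n,c_{qn},c_{qn+1})$ for $N\leq n<2N$. These are $N$ linear equations in at least $2N$ unknowns, each of height at most $\log\binom{2N}I+o(N)$. Siegel's lemma \cite[\S2.9]{BG06} gives a solution $\gamma\neq0$ in a fixed number field with $h(\gamma)=O(\eta N)$. Put $\Phi(z)=\Vert\gamma\Vert^{-1}P(z,W_0(z),W_1(z))$.

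Suppose that there is a least $n\geq2N$ with $\Phi(n)\neq0$. The product formula, the hypothesis on $h(\mathbf c_n)$ and \eqref{eq:lower} give $\log|\Phi(n)|\geq-O(\eta n)$. On the other hand, with $s=\lfloor n/2\rfloor$, the number $\Phi(n)$ is the $s$-th difference of $\Phi$ at $n-s$. So
$$\Phi(n)=\frac{s!}{2\pi i}\oint\frac{\Phi(z)\,dz}{(z-n)(z-n+1)\cdots(z-n+s)},$$
over the circle through $z_0$ with center $n-s/2$. On this circle $\log|\Phi|\leq O(\eta n)$, and each factor of the denominator has modulus at least $s-z_0$. Hence $\log|\Phi(n)|\leq-n/2+O(\eta n)$. This is a contradiction if $T$, and then $N$, are large enough.
\end{proof}

\section{Proof of Theorem~\ref{thm:derivative}}\label{sec:derivative}

Keep the notation of the theorem, and let $K$ be a number field containing the coefficients of $f$ and $g$. For a Laurent polynomial $G$, let $\deg G$ be the largest absolute value of the exponent of a variable in $G$. Put $\theta_i=x_i\partial/\partial x_i$.

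\subsection{Residues and the Cartier operator}
Let $\Omega=K[\bx^{\pm1},1/f]$ and $U=\operatorname{Spec}\Omega$. Choose a smooth projective compactification of $U$ whose boundary has simple normal crossings. After enlarging $K$, the points where $m$ boundary components meet are $K$-rational; let $t$ be their number. At each of them, expand $\omega\,dx_1\cdots dx_m/(x_1\cdots x_m)$ in local equations $t_1,\ldots,t_m$ of these components, and take the coefficient of $dt_1\cdots dt_m/(t_1\cdots t_m)$. This defines a linear map
$$\Res\colon\Omega\longrightarrow K^t.$$

Below, $\fp$ is a prime of $K$ outside a sufficiently large finite set, and $p$ is the rational prime below it. Let $\cO$ be the completed local ring at $\fp$, which is unramified. Let $\Omega^\dagger\subset\widehat\Omega$ be the weak completion and the $p$-adic completion of $\cO[\bx^{\pm1},1/f]$. By good reduction, $\Res$ extends continuously to $\widehat\Omega\to\cO^t$.

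Extend the Frobenius automorphism $\phi$ of $\cO$ to $\widehat\Omega$ by $x_i\mapsto x_i^p$. Every $\omega\in\widehat\Omega$ is uniquely of the form $\sum_w\bx^w\phi(\omega_w)$ with $0\leq w_i<p$. The Cartier operator is $\psi(\omega)=\omega_0$. It preserves $\Omega^\dagger$ and satisfies $\psi(\omega\phi(\eta))=\psi(\omega)\eta$ and $\psi\theta_i=p\theta_i\psi$.

\begin{proposition}\label{prop:weights}
For almost all $\fp$, the space $\mathcal H=\Omega^\dagger[1/p]\big/\sum_i\theta_i\Omega^\dagger[1/p]$ is finite-dimensional, $\Res$ factors through it, and $\Res\circ\psi=\phi^{-1}\circ\Res$ on $\Omega^\dagger$. If moreover $\fp$ has degree one, then $1$ is not an eigenvalue of $\psi$ on the kernel of $\Res$ in $\mathcal H$.
\end{proposition}

\begin{proof}
The space $\mathcal H$ is the $m$-th Monsky--Washnitzer cohomology of the reduction of $U$. It is isomorphic to $H^m_{\rm dR}(U)\otimes K_\fp$ by \cite{BC94}. The kernel of the Poincar\'e residue $\Res$ is the step $W_{2m-1}$ of the weight filtration. The weight spectral sequence is compatible with Frobenius \cite{CL02,NS08}. Thus $\Res\circ\mathrm{Frob}=p^m\phi\circ\Res$, and for $\fp$ of degree one the eigenvalues of $\mathrm{Frob}$ on $W_{2m-1}$ are algebraic of modulus at most $p^{m-1/2}$ by \cite{KM74}. Finally, $\mathrm{Frob}$ is induced by $p^m\phi$, so $\psi=p^m\mathrm{Frob}^{-1}$ on $\mathcal H$.
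\end{proof}

We control poles as in \cite{BV21}. Let $\cD(s,u)\subset\Omega^\dagger$ be the module of all sums
$$\sum_{r\geq0}p^r\frac{G_r}{f^{s+r}},\qquad G_r\in\cO[\bx^{\pm1}],\quad\deg G_r\leq(s+r)\deg f+u.$$
Note that $\cD(1,u)\subset\cD(2,u)$. Write $f^p=\phi(f)-pf_1$ and $s'=\lceil s/p\rceil$. Then
$$\psi\Big(\frac G{f^s}\Big)=\sum_{r\geq0}\binom{s'+r-1}rp^r\,\frac{\psi(Gf^{ps'-s}f_1^r)}{f^{s'+r}}.$$
Since $\psi$ divides degrees by $p$ and $\lceil(r+2)/p\rceil\leq r+1$, it follows that
\begin{equation}\label{eq:contract}
\psi\,\cD(2,u)\subset\cD(1,\lfloor u/p\rfloor).
\end{equation}

Put $P_N(\omega)=\ct(\omega f^N)$. For $\omega\in\widehat\Omega$ this is defined modulo $p^j$ as soon as $\omega f^N$ is a Laurent polynomial modulo $p^j$, hence for all large $N$. If $p^j\mid pN$, then $f^{pN}\equiv\phi(f^N)\pmod{p^j}$. Therefore
\begin{equation}\label{eq:descent}
P_{pN}(\omega)\equiv\phi\big(P_N(\psi\omega)\big)\pmod{p^j}
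\end{equation}
whenever the left side is defined. Similarly, $f^{p^j}\equiv\phi^j(f)\pmod p$ gives the familiar Lucas congruence (compare \cite[\S3]{BSY23})
\begin{equation}\label{eq:Lucas}
\ct(Gf^{p^jl})\equiv\ct(G)A_l^{p^j}\pmod p\qquad(G\in\cO[\bx^{\pm1}],\ \deg G<p^j).
\end{equation}

Call $l\in\N$ \emph{good} if $lA_l\in\cO^*$. In that case every $A_{p^jl}$ is a unit. Say that $\omega$ is \emph{$(i,j)$-null} if $P_{p^jl}(\omega)\equiv0\pmod{p^i}$ for all sufficiently large good $l$. By \eqref{eq:descent}, for $j\geq\max(i,1)$,
\begin{equation}\label{eq:null}
\omega\text{ is $(i,j)$-null}\iff\psi\omega\text{ is $(i,j-1)$-null}.
\end{equation}

\subsection{A functional independent of the prime}
Let $\cG\subset\Omega$ be the finite-dimensional space of all $G/f$ with $\deg G\leq\deg f$. It contains $1$. Put
$$\cN=\{\omega\in\cG:\ P_l(\omega)=0\text{ for all $l\in\N$ with }A_l\neq0\}.$$
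Choose a finite set $\cL$ of such $l$ which already defines $\cN$. It is non-empty since $1\notin\cN$. Let $\cN_\fp\subset\cG_\fp$ be the $\cO$-lattices of elements with integral numerator. For almost all $\fp$, the elements of $\cL$ are good, and the equations $P_l=0$ with $l\in\cL$ define $\cN_\fp$ modulo $p$.

If $l\in\cL$ and $j$ is large, then \eqref{eq:Lucas} shows that $l'=l+p^jl$ is good, and that $P_{l'}\equiv A_l^{p^j}P_l\pmod p$ on $\cG_\fp$. So there are arbitrarily large good integers. Since $\cD(1,0)=\cG_\fp+p\cD(2,0)$, we also get, for $\omega\in\cD(1,0)$,
\begin{equation}\label{eq:10}
\omega\text{ is $(1,0)$-null}\iff\omega\in\cN_\fp+p\cD(2,0).
\end{equation}
Elements of $\cN_\fp$ are $(i,j)$-null for all $i,j$. Hence \eqref{eq:contract}, \eqref{eq:null} and \eqref{eq:10} give
\begin{equation}\label{eq:stable}
\psi\,\cN_\fp\subset\cN_\fp+p\cD(2,0).
\end{equation}

\begin{proposition}\label{prop:lambda}
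Some $\Q$-linear combination $\lambda$ of the coordinates of $\Res$ satisfies $\lambda(\cN)=0$ and $\lambda(1)=1$.
\end{proposition}

\begin{proof}
Let $W=\Res(\cN)$. By \eqref{eq:stable} and Proposition~\ref{prop:weights}, the reduction of $W$ is $\phi$-stable for almost all $\fp$. So the entries $y$ of the reduced echelon basis of $W$ satisfy $y^p\equiv y\pmod\fp$ for almost all $\fp$. They are rational by Chebotarev's theorem. Likewise $\Res(1)\in\Q^t$, because $\psi(1)=1$. It remains to show that $\Res(1)\notin W$.

Suppose that $\Res(1-\xi)=0$ with $\xi\in\cN$. Take a large $\fp$ of degree one, and let $Q$ be the characteristic polynomial of $\psi$ on the kernel of $\Res$ in $\mathcal H$. Then $Q(1)\neq0$. After multiplying $Q$ by a power of $p$, it has coefficients in $\cO$ and
$$Q(1)-Q(\psi)\xi=\sum_i\theta_i\eta_i,\qquad\eta_i\in\Omega^\dagger.$$
For every $j\geq1$, the element $Q(\psi)\xi$ is $(j,j)$-null by \eqref{eq:null}. So is $\theta_i\eta_i$, because $\ct\circ\,\theta_i=0$ and $\theta_i(f^{p^jl})\equiv0\pmod{p^j}$. Thus $Q(1)A_{p^jl}\equiv0\pmod{p^j}$ for large good $l$. As $j$ is arbitrary, $Q(1)=0$, a contradiction.
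\end{proof}

We fix $\lambda$, and extend it linearly whenever $K$ is enlarged. For almost all $\fp$ it maps $\Omega^\dagger$ to $\cO$, and $\lambda\psi=\phi^{-1}\lambda$. Combining this with \eqref{eq:contract}, \eqref{eq:null} and \eqref{eq:10}, we find:
\begin{equation}\label{eq:11}
\text{if $\omega\in\cD(1,p-1)$ is $(1,1)$-null, then $\lambda(\omega)\equiv0\pmod p$.}
\end{equation}

\subsection{Proof of parts (a) and (b)}
For $G=\sum G_w\bx^w$ put
$$G^\sharp=-\sum_{w\neq0}\frac{G_w}{w_i}\,\frac{\bx^w\theta_if}f,$$
where $i=i(w)$ is the first index with $w_i\neq0$. From $\ct\theta_i(\bx^wf^N)=0$ we get
\begin{equation}\label{eq:sharp}
a_{N+k}=A_Na_k+NP_N\big((gf^k)^\sharp\big)\qquad(N\in\N).
\end{equation}
Define
$$a'_k=\lambda\big((gf^k)^\sharp\big).$$

Since $\lambda$ kills $\cN$, its restriction to $\cG$ can be written as $\sum_{l\in\cL}lc_lP_l$ with $c_l\in K$. Evaluation at $1$ gives $\sum lc_lA_l=1$. If $p>C(k+1)$ with $C$ large, then $\omega=(gf^k)^\sharp$ lies in $\cD(1,p-1)$, so $\psi\omega$ lies in $\cG_\fp$ modulo $p$. By \eqref{eq:descent},
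$$a'_k=\phi\big(\lambda(\psi\omega)\big)\equiv\sum_{l\in\cL}l\,\phi(c_l)P_{pl}(\omega)\pmod p.$$
Multiplying by $p$ and using \eqref{eq:sharp} proves (a).

We call a polynomial $H$ as in (b) a \emph{form}; its degree is its degree in the $X_i$. We also write $H$ for the sequence $H_n=H(n,a_n,\ldots,a_{n+s})$, and $H'$ for the derived sequence displayed in (b). Suppose that the coefficients of $H$ are integers of $K$. For $k\in\N$ put
$$\omega_k=\frac{\partial H}{\partial n}+\sum_i\frac{\partial H}{\partial X_i}\,(gf^{k+i})^\sharp,$$
the derivatives being taken at $(k,a_k,\ldots,a_{k+s})$. Choose $C_0\in\N$ with $\deg(gf^{k+i})\leq C_0k$ for all $k\in\N$ and $i\leq s$. Put
$$z=z_p(k)=\lfloor\log(C_0k)/\log p\rfloor.$$
Then $\lambda(\omega_k)=H'_k$ and $p^z\omega_k\in\cD(1,p^{z+1}-1)$. If $N=p^jl$ with $l$ good and $j>z$, then \eqref{eq:sharp} and Taylor's formula give
\begin{equation}\label{eq:Taylor}
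A_N^{-\deg H}H_{N+k}\equiv H_k+\frac N{A_N}P_N(\omega_k)\pmod{p^{2(j-z)}},
\end{equation}
and the last term is divisible by $p^{j-z}$.

To prove (b), we may enlarge $K$ and clear denominators. Fix a large $k$ and take $j=1$. For almost all $\fp$ we have $z=0$, and \eqref{eq:Taylor} shows that $\omega_k$ is $(1,1)$-null. By \eqref{eq:11}, almost all primes divide $H'_k$. Hence $H'_k=0$.

It remains to see that $a'$ is a G-sequence. Let $La=0$ be the minimal recurrence of $a$. By (b),
\begin{equation}\label{eq:La}
La'\in\sum_i\kk\,\sigma^ia,
\end{equation}
so $a'$ is P-recursive. Cauchy's estimate on small tori around the $t$ boundary points gives $|\lambda(\bx^w\theta_if/f)|_v\leq C_v^{1+\max|w_j|}$ at every place $v$, with $C_v=1$ for almost all $v$. The divisions by $w_i$ contribute a common denominator dividing $\operatorname{lcm}(1,\ldots,C_0k)$ to $a'_0,\ldots,a'_k$. The growth conditions follow.\qed

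\section{Proof of Theorem~\ref{thm:root}}\label{sec:root}

The heart of the proof is the following statement about a single constant term.

\begin{proposition}\label{prop:core}
Let $a$ and $a'$ be as in Section~\ref{sec:derivative}, with $a\neq0$ in $\cS$. Let $\Sigma$ be a finite set of G-sequences such that $R=R(\Sigma)$ is a domain containing $a$ and $a'$. If $a_n$ is a $d$-th power in a number field $K$ for all large $n$, then $d\mid\ord_\pi(a)$ for every prime $\pi$ of $R$ of height one.
\end{proposition}

We first deduce the theorem from it. The other three subsections prove the proposition. We enlarge $K$ freely, and in particular assume that it contains the $d$-th roots of unity.

\subsection{Reduction to Proposition~\ref{prop:core}}
Let $a$ be given by \eqref{eq:C}, and put $u_i(n)=\ct(g_if_i^n)$ and $A_i(n)=\ct(f_i^n)$. It is enough to find a P-recursive $d$-th root of $a$, since the growth conditions pass from $a$ to any root. The class $\cC$ is stable under passage to arithmetic progressions, and an interlacing of P-recursive sequences is P-recursive. By Proposition~\ref{prop:PV}, we may therefore assume that $R_0=R(\{u_i,A_i\}_i)$ is a domain, and that $a\neq0$ in $\cS$.

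If $A_i(n)=0$ for all $n\in\N$, then $0$ is outside the Newton polytope of $f_i$ by \cite{DvdK98}. In that case $u_i=0$ in $\cS$ and we discard it. Otherwise $A_i\neq0$ in $\cS$, by \eqref{eq:Lucas}.

\emph{Step 1: separating the terms.} Let $w$ be the number of roots of unity in $K$, and write $i\sim j$ if $A_i^w=A_j^w$ in $R_0$. If $i\not\sim j$, then $(A_i^w-A_j^w)A_1\cdots A_s\neq0$. So there are arbitrarily large $l$ such that no $A_1(l),\ldots,A_s(l)$ vanishes and $A_i(l)/A_j(l)$ is not a root of unity. Choose such an $l$ for each inequivalent pair. For suitable exponents $e_l\in\N$, the numbers
$$\gamma_i=\prod_lA_i(l)^{we_l}$$
satisfy $\gamma_i=\gamma_j$ if and only if $i\sim j$. They generate a torsion-free group $\Gamma\subset K^*$.

Fix a large $k$ and $j\geq0$, and let $\fp$ be a large prime of degree one. Let $n$ have lowest digit $k$ in base $p$, its other digits being the chosen $l$, each repeated $jwe_l$ times. Repeated use of \eqref{eq:Lucas} gives
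$$a_n\equiv\sum_iu_i(k)\gamma_i^j\pmod\fp.$$
By Chebotarev's theorem, the right side is a $d$-th power in $K$. Collect equivalent indices and omit sums that are zero in $R_0$. After renumbering, it becomes $\sum_\nu U_\nu(k)\gamma_\nu^j$ with distinct $\gamma_\nu$. We may assume that $\gamma_1$ is the smallest of them for a fixed ordering of the group $\Qbar^*\otimes\Q$.

Suppose that $U_1(k)\neq0$. By Theorem~\ref{thm:Zannier}, applied in the variable $j$, the element
$$1+\sum_{\nu\geq2}\frac{U_\nu(k)}{U_1(k)}\,[\gamma_\nu/\gamma_1]$$
is a $d$-th power in the group algebra of $\Qbar^*\otimes\Q$. Its root with lowest term $1$ is given by the binomial series. The support of this root lies in $\Gamma$, and also in the convex hull of the $\gamma_\nu/\gamma_1$, $\nu\geq1$, scaled by $1/d$. So it lies in a finite set independent of $k$. Each coefficient of the root is a fixed polynomial over $\Q$ in the $U_\nu(k)/U_1(k)$.

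The substitution $[\gamma]\mapsto1$ now shows that $a/U_1$ is a $d$-th power in the fraction field of $R_0$. Next substitute $[\gamma]\mapsto\gamma^j$, where $j$ is a multiple of $d$ giving a non-zero value. This shows that $U_1(k)$ is a $d$-th power in $K$ for all large $k$.

\emph{Step 2: merging the terms of $U_1$.} The $A_i$ in the class defining $U_1$ are constant multiples of one sequence $A$. List the members of this class, with repetitions, so that the list has length $M\equiv1\pmod d$. Let $f$ be the product of the corresponding $f_i$, written in disjoint sets of variables. For each $i$ in the class, $A^{M-1}u_i$ is a constant multiple of $\ct(g_if^n)$. Hence
$$\tilde a:=A^{M-1}U_1=\big(\ct(gf^n)\big)_n\quad\text{in }\cS$$
for some $g$. Its terms are eventually $d$-th powers in $K$, and $(\ct(f^n))_n\neq0$ in $\cS$.

Let $R=R(\{u_i,A_i\}_i\cup\{\tilde a'\})$, and let $L$ be the minimal recurrence operator of $\tilde a$. By \eqref{eq:La} and Proposition~\ref{prop:PV}(a), every solution $y$ of the minimal recurrence of $\tilde a'$ has $Ly\in R_0$. A Galois automorphism of $R$ fixing $R_0$ therefore changes $y$ by an element of $\ker L\subset R_0$. So the Galois group of $R$ is an extension of that of $R_0$ by a unipotent group, and $R$ is a domain. Proposition~\ref{prop:core} applies to $\tilde a$. We conclude that the divisor of $a$ on $\operatorname{Spec}R$ is divisible by $d$.

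\emph{Step 3: constructing the root.} Let $F$ be the fraction field of $R$. By Proposition~\ref{prop:PV}(c), the elements of $F^*$ with divisor divisible by $d$ form finitely many classes modulo $\kk^*F^{*d}$, and $\sigma$ permutes these classes. So, for some $\tau=\sigma^q$ with $q\in\N$,
$$\tau a=\kappa y^da,\qquad\kappa\in\kk^*,\ y\in F^*.$$
Then $\kappa(n)$ is a $d$-th power in a fixed number field for a set of $n$ with bounded gaps. Thin sets of integers have density zero \cite[Chapter~9]{Ser97}, so $\kappa$ is a $d$-th power in $\kk$. We may assume that $\kappa=1$.

Let $b$ be a $d$-th root of $a$ in an algebraic closure of $F$. Then $\tau$ extends to $F(b)$, sending $b$ to $yb$ times a root of unity. The $\tau^ja$ span a finite-dimensional $\kk$-space, so their poles are bounded on a normal projective model of $F(b)$ over $\kk$. The same is then true of the $\tau^jb$. Hence there is a non-trivial relation $\sum_jp_j(n)\tau^jb=0$ with $p_j\in\Qbar[n]$.

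Let $B=\Qbar[n,a,\tau a,\tau^2a,\ldots]\subset R$. For every large $n_0$, evaluation at $n_0$ is well defined on $B$. Indeed, if $a$ has a recurrence of order $r$, it expresses all forward shifts of $a$ through $a,\ldots,\sigma^{r-1}a$ without poles at large integers. The ideal of polynomial relations among $n,a,\ldots,\sigma^{r-1}a$ is finitely generated, so all of them hold from some index on.

Extend this evaluation to the integral extension $B[b,\tau b,\ldots]$, and let $b_{n_0+qj}$ be the value of $\tau^jb$. This is a $d$-th root of $a_{n_0+qj}$. Applying powers of $\tau$ to the relation above shows that it is P-recursive in $j$. Interlacing the sequences for $q$ consecutive values of $n_0$, and choosing the finitely many remaining roots arbitrarily, proves Theorem~\ref{thm:root}.

\subsection{Transversality}
From now on we use the notation of Proposition~\ref{prop:core}, and $F$ is the fraction field of $R$. Assume for a contradiction that $e=\ord_\pi(a)$ is not divisible by $d$.

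The shifts of $a$ generate the unit ideal. So a basis of their $\kk$-span defines a dominant morphism from $\operatorname{Spec}R$ to a projective $\kk$-variety $X$, compatible with $\sigma$. The function field $E$ of $X$ consists of the quotients of forms of equal degree. The locus where the morphism is not smooth is closed, proper and $\sigma$-stable, hence empty. Therefore the local ring of $X$ at the image of $\pi$ is regular of dimension at most one. It is not a field, since $0\neq a\in\pi$. By smoothness, its uniformizer is a uniformizer of $R_\pi$.

Consequently there are forms $H,H^{(1)},H^{(2)}$, whose coefficients we may take to be integers of $K$, such that
\begin{equation}\label{eq:factor}
aH^{(2)}=H^eH^{(1)},\qquad\ord_\pi H=1,\qquad H^{(1)},H^{(2)}\notin\pi.
\end{equation}

\begin{lemma}\label{lem:transversal}
We have $H'\notin\pi$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:derivative}(b), the quotient rule defines a derivation $\partial\colon E\to F$ which commutes with $\sigma$ and has $\partial n=1$. It extends uniquely to the algebraic closure of $E$ in $F$. Let $F_0$ be the kernel of this extension. Then $\sigma F_0=F_0$, and $n$ is transcendental over $F_0$. Suppose that $H'\in\pi$.

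\emph{Step 1: $F_0\neq\Qbar$.} We follow Darboux and Jouanolou \cite{Jou78}. Let $D_0$ be a derivation of $F$ extending $\partial$, and let $D_1,\ldots,D_u$ be a basis of the derivations of $F$ over $E$. Choose a shift $\sigma^sa\notin\pi$ and put $\varpi=H/(\sigma^sa)^{\deg H}\in E$. For almost all $j$, each $D_i$ preserves the local ring at $\sigma^j\pi$. It also sends the uniformizer $\sigma^j\varpi$ into the maximal ideal. So on a smooth projective model $Y$ of $F$ over $\Qbar$, there are infinitely many prime divisors along which all the $D_i$ are regular and tangent.

Since $Y$ is rational, $\operatorname{Pic}Y$ is finitely generated. Thus there are infinitely many $y\in F^*$ with linearly independent divisors supported on these prime divisors. The forms $dy/y$ are linearly independent over $\Qbar$. The poles of $D_iy/y$ are bounded by those of $D_i$, so these functions lie in a finite-dimensional $\Qbar$-space. Hence the closed $1$-forms vanishing on all the $D_i$ form an infinite-dimensional $\Qbar$-space.

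Choose a maximal $F$-independent family $\eta_1,\ldots,\eta_r$ in this space. Some other member is $\sum y_j\eta_j$ with not all $y_j$ constant. The Lie derivative along $D_i$ kills all these forms, so $D_iy_j=0$ for all $i,j$. Thus $y_j\in F_0$.

\emph{Step 2: some $y\in F_0\setminus\Qbar$ has $\sigma y=\alpha y$ with $\alpha\in\Qbar^*$.} Write an element of $F_0\setminus\Qbar$ as a quotient of two elements of a finite-dimensional $\sigma$-stable $\kk$-space $V\subset R$. The kernel of the multiplication map $F_0(n)\otimes_\kk V\to F$ is non-zero and $\sigma$-stable. It is not defined over $\kk$, since $V\to F$ is injective. So its Pl\"ucker vector $\mathbf v$ is not proportional to a vector over $\kk$, and $\sigma\mathbf v=cM\mathbf v$, where $c\in F_0(n)^*$ and $M$ is an invertible matrix over $\kk$.

Normalize $\mathbf v$ to have coprime entries in $F_0[n]$. Then all zeros and poles of $c$ lie in $\Qbar$, so after changing $M$ we have $c\in F_0^*$. Let $V_0\subset F_0$ be the $\Qbar$-span of the coefficients of the entries of $\mathbf v$; its dimension is at least $2$. The entries of $c^{-1}\sigma\mathbf v$ lie in $F_0[n]\cap\kk V_0=V_0[n]$. Hence $c^{-1}\sigma$ is a linear automorphism of $V_0$.

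If this automorphism is diagonalizable, take for $y$ the quotient of two independent eigenvectors. Otherwise a Jordan block gives $y\in F_0$ with $\sigma y=y+1$. Then $y-n$ is constant, which contradicts $\partial y=0$.

\emph{Step 3.} Let $y_1\in E^*$ be the constant coefficient of the minimal polynomial of $y$ over $E$, and let $s$ be the degree of that polynomial. Then $\sigma y_1=\alpha^sy_1$. The ideal of denominators of $y_1$ is $\sigma$-stable, so $y_1\in R$, and $y_1$ is a sequence $c_0\alpha^{sn}$ with $c_0\neq0$. Thus there are forms $G,\tilde G$ of equal degree, non-zero in $R$, with $\tilde G_n=c_0\alpha^{sn}G_n$ for large $n$.

Fix a large $k$ with $G_k\neq0$, and fix $l\in\cL$. Apply \eqref{eq:Taylor} modulo $p$ to both forms, with $N=pl$. This gives $\alpha^{spl}\equiv1\pmod\fp$ for almost all $\fp$. So $\alpha^{sl}=1$ and $y^{sl}$ is constant, a contradiction.
\end{proof}

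\subsection{A local estimate}
We need a version of \eqref{eq:11} for higher powers of $p$. Put $\rho=1+\dim\cG$.

\begin{lemma}\label{lem:higher}
The following holds for almost all $\fp$. Let $i,z\geq0$ and $\omega\in\cD(2,p^{z+1}-1)$. If $\omega$ is $(i,j)$-null for one $j\geq z+\rho i$, then it is $(i,j)$-null for all such $j$, and $\lambda(\omega)\equiv0\pmod{p^i}$.
\end{lemma}

\begin{proof}
By \eqref{eq:contract} and \eqref{eq:null}, we may replace $\omega$ by $\psi^z\omega$ and assume that $z=0$. We use induction on $i$, the case $i=0$ being trivial.

By \eqref{eq:stable}, $\psi$ acts semilinearly on $\cD(1,0)/(\cN_\fp+p\cD(2,0))$, a space of dimension less than $\rho$ over $\cO/p$. Let $i\geq1$. By \eqref{eq:null} and \eqref{eq:10}, the class of $\psi\omega$ is killed by a power of $\psi$, hence by $\psi^{\rho-1}$. So
$$\psi^\rho\omega=\xi+p\omega_1,\qquad\xi\in\cN_\fp,\quad\omega_1\in\cD(2,0).$$
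For any $j\geq\rho i$ we have $j-\rho+1\geq i$. Applying \eqref{eq:null} $\rho$ times, we see that $\omega$ is $(i,j)$-null if and only if $\omega_1$ is $(i-1,j-\rho)$-null. Moreover $\lambda(\omega)=p\,\phi^\rho(\lambda(\omega_1))$. The induction hypothesis for $\omega_1$ finishes the proof.
\end{proof}

Put $\Theta=H'H^{(1)}H^{(2)}\in R$. By Lemma~\ref{lem:transversal}, $\Theta\notin\pi$. We use one constant $C_0$ for the three forms in \eqref{eq:factor}.

\begin{lemma}\label{lem:local}
There are a finite set $S$ of places of $K$, containing the archimedean ones, and constants $C,k_0$ such that
$$\ord_\fp H_k\leq C\big(\ord_\fp\Theta_k+2z_p(k)\big)$$
for all $\fp\notin S$ and all $k\geq k_0$ with $\Theta_k\neq0$.
\end{lemma}

\begin{proof}
Write $z=z_p(k)$, $s=\ord_\fp H_k$, $\nu_0=z+\ord_\fp H'_k$, and $\nu_i=\ord_\fp H^{(i)}_k$ for $i=1,2$. The $\nu_i$ are non-negative, and their sum is $\nu=z+\ord_\fp\Theta_k$. It suffices to prove that
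\begin{equation}\label{eq:sbound}
s\leq\rho(\nu_0+1)+\nu+1,
\end{equation}
and that $s=0$ if $z=\nu=0$.

Suppose that \eqref{eq:sbound} fails. Put $j_0=z+\rho(\nu_0+1)+\nu_1+\nu_2$, and let $j\in\{j_0,j_0+1\}$. We have $\ord_\fp\lambda(p^z\omega_k)=\nu_0$. By Lemma~\ref{lem:higher}, the largest $i$ for which $p^z\omega_k$ is $(i,j)$-null is at most $\nu_0$, and it is the same for both values of $j$. For this $i$, there are arbitrarily large good $l$ such that $N=p^jl$ satisfies
$$\ord_\fp\big(NP_N(\omega_k)\big)=j-z+i<\min\{s,\,2(j-z)\}.$$
By \eqref{eq:Taylor}, $H_{N+k}$ has order $j-z+i$. Since $j-z>\nu_1,\nu_2$, the same formula shows that $H^{(1)}_{N+k}$ and $H^{(2)}_{N+k}$ have orders $\nu_1$ and $\nu_2$. By \eqref{eq:factor},
$$\ord_\fp a_{N+k}=e(j-z+i)+\nu_1-\nu_2.$$
This is divisible by $d$ for two consecutive values of $j$. Hence $d\mid e$, a contradiction.

Now let $z=\nu=0$. If $s=1$, then $\ord_\fp a_k=e$, which is impossible. Suppose that $s\geq2$. By \eqref{eq:11}, $\omega_k$ is not $(1,1)$-null. So \eqref{eq:Taylor} gives arbitrarily large $N=pl$ with $\ord_\fp H_{N+k}=1$ and $\ord_\fp a_{N+k}=e$. This is impossible as well.
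\end{proof}

\subsection{Proof of Proposition~\ref{prop:core}}
By Proposition~\ref{prop:PV}(c) and Lemma~\ref{lem:G}, some positive multiple of $\pi$ is the divisor of a G-sequence $\delta\in R$. In particular $\delta$ divides a power of $H$. Choose $q\in\N$ so that the dimension $r$ of the $\kk$-span of the $\sigma^{qi}\delta$, $i\geq0$, is minimal. Since $\sigma^q\pi\neq\pi$,
\begin{equation}\label{eq:transc}
\sigma^q\delta/\delta\text{ is transcendental over }\kk.
\end{equation}
So $r\geq2$. Put $\boldsymbol\delta_k=(\delta_k,\delta_{k+q},\ldots,\delta_{k+(r-1)q})$. We claim that
\begin{equation}\label{eq:claim}
h(\boldsymbol\delta_{qn})=o(n).
\end{equation}
Lemma~\ref{lem:gap}, applied to $c_n=\delta_{qn}$, then gives a homogeneous relation between $\delta$ and $\sigma^q\delta$ along an arithmetic progression, hence in $R$. This contradicts \eqref{eq:transc}. So it remains to prove \eqref{eq:claim}.

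Let $L$ be a large integer. Below, $C$ denotes various constants independent of $L$, $k$ and $v$.

\emph{Step 1: shifts in general position.} There is a set $J\subset q\N$ with $|J|=L$ such that any $r$ of the $\sigma^j\delta$, $j\in J$, are linearly independent over $\kk$. Indeed, by the minimality of $r$, any $r$ shifts whose indices form an arithmetic progression in $q\N$ are independent. By van der Waerden's theorem, finitely many subspaces of dimension less than $r$ cannot contain all the $\sigma^j\delta$ with $j\in q\N$. So $J$ can be chosen one element at a time.

\emph{Step 2: an auxiliary element.} Let $y^{(0)}=1,y^{(1)},\ldots,y^{(s)}$ be generators of $R$ spanning a $\sigma$-stable $\kk$-space. Let $R_D$ be the space of polynomials of degree at most $D$ in them, so that $\sigma R_D=R_D$. Put $I=(\delta,\Theta)$, and let $u$ be the Krull dimension of $R$. As $\Theta\notin\pi$, the ring $R/I$ is zero or has dimension at most $u-2$. Hence $R_D\cap\sigma^jI$ has codimension at most $CD^{u-2}$ in $R_D$, for every $j$. Since $\dim_\kk R_D\geq D^u/u!$, there exists
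$$0\neq Q\in R_D\cap\bigcap_{j\in J}\sigma^jI\qquad\text{with }1\leq D\leq C\sqrt L.$$
A Gr\"obner basis for a degree-compatible order shows that $I\cap R_D\subset\delta R_{D+C}+\Theta R_{D+C}$. Applying $\sigma^j$, we get
\begin{equation}\label{eq:Q}
Q\in(\sigma^j\delta)R_{D+C}+(\sigma^j\Theta)R_{D+C}\qquad(j\in J).
\end{equation}
We choose $K$, before $L$ and $S$, so that the generators, their relations, the action of $\sigma$, $\delta$ and $\Theta$ are defined over $K(n)$. Then $Q$ and the identities \eqref{eq:Q} can also be taken over $K(n)$.

\emph{Step 3: estimates at each place.} Let $k\in q\N$ be large, with
\begin{equation}\label{eq:nonzero}
Q_k\prod_{j\in J}\delta_{k+j}\Theta_{k+j}\neq0.
\end{equation}
Put $\beta_v=\log\max_i|y^{(i)}_k|_v\geq0$ and $\zeta_v=\mu_v(\operatorname{lcm}(1,\ldots,2C_0k))$. By Lemma~\ref{lem:G} and Chebyshev's estimate,
$$\sum_v(\beta_v+\zeta_v)\leq Ck.$$
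We write $\epsilon_v$ for various non-negative quantities with $\sum_v\epsilon_v=O_L(\log k)$; they come from values of rational functions at $k$. Each of the finitely many elements $y\in R_{D'}$ that we use satisfies $\log|y_k|_v\leq D'\beta_v+\epsilon_v$. In particular $h(Q_k)\leq CDk+O_L(\log k)$.

Let $j\in J$ and $v\notin S$. Since $\delta$ divides a power of $H$, Lemma~\ref{lem:local} gives
$$\mu_v(\delta_{k+j})\leq C\big(\mu_v(\Theta_{k+j})+\beta_v+\zeta_v\big)+\epsilon_v.$$
By \eqref{eq:Q},
$$\min\{\mu_v(\delta_{k+j}),\mu_v(\Theta_{k+j})\}\leq\mu_v(Q_k)+(D+C)\beta_v+\epsilon_v.$$
For $v\in S$ we simply use $\mu_v(\delta_{k+j})\leq h(\delta_{k+j})\leq Ck$. Now put
$$\ell_{v,j}=\log\big(|\boldsymbol\delta_k|_v/|\delta_{k+j}|_v\big).$$
Since $\log|\boldsymbol\delta_k|_v\leq C\beta_v+\epsilon_v$, these estimates yield
\begin{equation}\label{eq:ell}
\ell_{v,j}\leq
\begin{cases}
C\big(\mu_v(Q_k)+D\beta_v+\zeta_v\big)+\epsilon_v&\text{if }v\notin S,\\
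C(k+\beta_v)+\epsilon_v&\text{if }v\in S.
\end{cases}
\end{equation}

\emph{Step 4: summation.} By Step 1, the coordinates of $\boldsymbol\delta_k$ are combinations of any $r$ of the $\delta_{k+j}$, with coefficients rational in $k$. So at each place $v$ we have $\ell_{v,j}\leq\epsilon_v$ for all but at most $r-1$ indices $j\in J$. For the remaining indices we use \eqref{eq:ell}. The product formula gives $\sum_v\ell_{v,j}=h(\boldsymbol\delta_k)$ for each $j$. Therefore
$$L\,h(\boldsymbol\delta_k)=\sum_v\sum_{j\in J}\ell_{v,j}\leq C\sqrt L\,k+O_L(\log k).$$

The $k\in q\N$ satisfying \eqref{eq:nonzero} have bounded gaps, since $R$ is a domain. One step of a polynomial recurrence changes the height by $O(\log k)$, as in the proof of the $n\log n$ height bound in \cite{BNZ20}. Hence
$$\limsup_{n\to\infty}\frac{h(\boldsymbol\delta_{qn})}{qn}\leq\frac C{\sqrt L}.$$
Letting $L\to\infty$ proves \eqref{eq:claim}. This completes the proofs of Proposition~\ref{prop:core} and Theorem~\ref{thm:root}.\qed

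\end{document}
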